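# The succession of leaders in competing growth processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Among growth processes with random rates and random birth times, the largest is repeatedly overtaken by younger and fitter ones. We determine how many processes ever hold the lead. For the Bianconi–Barabási tree this answers a question of Borgs, Chayes, Daskalakis and Roch on the rate at which fitter vertices take over. The number of leaders up to the $n$th birth is almost surely asymptotic to an explicit integral, which depends on the fitness distribution and on no other feature of the model. In the Malthusian phase this holds for every bounded fitness distribution without an atom at the top. Under a doubling condition it also holds at criticality and in the condensation phase. The number of leaders is of order $\log\log n$ for regularly varying tails, a power of $\log n$ for smooth tails of Gumbel type, and $o(\sqrt{\log n})$ whenever the formula applies. We also identify the joint law of the fitnesses of successive leaders and obtain an explicit ageing function.

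## 1 Introduction

### 1.1 Motivation

Grow a tree one vertex at a time. Each new vertex receives an independent fitness from a distribution $\mu$ on $(0,1)$ and attaches to an older vertex, chosen with probability proportional to degree times fitness. This is the model of Bianconi and Barabási [1]. Call the vertex of largest degree the *leader*, resolving ties in favour of the vertex that reached this degree first. Without fitnesses, one vertex eventually keeps the lead [5]. With fitnesses, every leader is eventually displaced, and one would like to know how often this happens.

Borgs, Chayes, Daskalakis and Roch [3] proved that the model has a condensation phase, in which a positive fraction of the edges goes to vertices with fitness tending to one. About this phase they asked: "At what rate are new nodes with higher fitness taking over?" Godrèche and Luck [6] predicted, by non-rigorous arguments, that for power-law tails new leaders appear on a doubly logarithmic time scale.

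The closest rigorous results describe the leader at one large time. Dereich, Mailler and Mörters [4] found its size, fitness and birth time for regularly varying tails, and offered the birth time as an answer to the question above. Mailler, Mörters and Senkevich [10] introduced the framework of competing growth processes. They treated smooth tails of Gumbel type, assuming that births occur at a purely exponential rate. These results identify time scales. They do not count takeovers, which requires control of all times at once.

A calculation in an idealised system suggests the answer. Let families be founded at the points $\tau_n$ of a Poisson process of intensity $\lambda e^{\lambda t}dt$ on $\mathbb R$, and let the $n$th family have size $e^{F_n(t-\tau_n)}$, where the $F_n$ are i.i.d. with law $\mu$. It reaches size $e^{\theta/\lambda}$ at time $(\lambda\tau_n+\theta/F_n)/\lambda$. The leaders therefore form the lower envelope of the lines $\theta\mapsto r+\theta x$, where $(r,x)$ runs through a Poisson process of intensity $e^r dr\otimes\nu(dx)$ and $\nu$ is the law of $X=1/F$. Put
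$$L(\theta)=\int e^{-\theta x}\,\nu(dx),\qquad \nu_\theta(dx)=\frac{e^{-\theta x}\nu(dx)}{L(\theta)},\qquad G(\theta)=\frac12\int_0^\theta \mathbb E_u|X-X'|\,du,$$
where under $\mathbb E_u$ the variables $X,X'$ are independent with law $\nu_u$.

The number of lines passing below the point $(\theta,y)$ is Poisson with mean $e^yL(\theta)$. Parametrise a pair of lines with slopes $x>x'$ by their intersection point; the Jacobian is $x-x'$. By the Mecke formula [9], the expected number of corners of the envelope over $[u,u']$ is
$$\int_u^{u'}\!d\theta\iint (x-x')_+e^{-\theta(x+x')}\nu(dx)\nu(dx')\int_{\mathbb R} e^{2y}e^{-e^yL(\theta)}dy=G(u')-G(u).\tag{1}$$
The envelope has height about $-\log L(\theta)$, and $\lambda\tau_n\approx\log n$. We therefore define $\theta_n$ by
$$L(\theta_n)=1/n$$
and expect about $G(\theta_n)$ leaders up to time $\tau_n$.

Two obstacles separate this from a theorem about the tree. First, the true birth times depend on the growth processes, and the laws $\nu_\theta$ need not have a scaling limit. We show that on the clock $G$ the envelope forgets its past exponentially fast, whatever $\mu$ is (Lemmas 6 and 9). Second, in the condensation phase the population does not grow purely exponentially, and the deviation far exceeds the margins by which takeovers are decided. We show that in every phase the logarithm of the population size is almost convex (Proposition 5). Locally, the deviation is then mostly a change of speed, which does not alter the set of leaders.

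Several ideas come from elsewhere. Formula (1) is an instance of the classical computation of Rényi and Sulanke [14] for random convex hulls; see Groeneboom [7] and Pardon [13] for limit theorems in that setting. Races between random straight lines, including square-root laws for the number of winners, appear in the physics literature on quasispecies [8, 15]. Envelopes of Poisson lines also describe ageing in the parabolic Anderson model [11].

Section 1.2 states the main results, and Section 1.3 evaluates them for specific tails. Section 2 verifies the assumptions for branching processes and networks. Sections 3 and 4 prove the theorems, and an appendix proves the corollaries.

### 1.2 Framework and principal results

Let $\mu$ be a probability measure on $(0,1)$ with essential supremum one. On a common probability space let

- $(F_n)_{n\ge1}$ be i.i.d. with law $\mu$, and $X_n=1/F_n$;
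- $0\le\tau_1\le\tau_2\le\cdots$ be random foundation times;
- $Z_n(t)$ be the size of the $n$th family, a non-decreasing, right-continuous, integer-valued process that vanishes before $\tau_n$.

Write $H_n(k)=\inf\{t:Z_n(t)\ge k\}$ and $H(k)=\min_nH_n(k)$, and let $I(k)$ be the smallest index attaining this minimum. With $D(t)=\max_nZ_n(t)$, the leader at time $t$ is $I(D(t))$. The number of distinct leaders up to time $\tau_n$ is
$$K_n=\#\{I(k):k\le D(\tau_n)\}.$$
The foundation times may depend on the fitnesses and growth processes in any way. The first assumption is taken from [10].

**Assumption (A1)** (Exponential foundation times). There are $\lambda>0$ and a finite random variable $T$ such that $\tau_n-\frac1\lambda\log n\to T$ almost surely.

**Assumption (A2)** (Growth processes). There are $\gamma>0$ and i.i.d. positive random variables $(\xi_n)$, independent of $(F_n)$ and with all positive moments finite, such that for every $c>0$, almost surely,
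$$\max_{n\le k^c}\big|\gamma F_n(H_n(k)-\tau_n)-\log(k/\xi_n)\big|\longrightarrow0\qquad\text{as }k\to\infty.$$

To include condensation, we weaken (A1) and ask for mild regularity of $\mu$.

**Assumption (B1)** (Almost concave foundation times). There are $\lambda>0$ and a random $C^2$ function $h$ such that, almost surely,
$$\lambda\tau_n-h(\log n)\to0,\qquad \lim_{s\to\infty}h'(s)=1,\qquad\limsup_{s\to\infty}s^2h''(s)<\infty.$$

**Assumption (B3)** (Doubling). The function $v(\theta)=\theta^2\operatorname{Var}_\theta X$ satisfies
$$\liminf_{\theta\to\infty}v(\theta)>0,\qquad\limsup_{\theta\to\infty}\ \sup_{\theta/2\le u\le2\theta}\frac{v(u)}{v(\theta)}<\infty.$$

We speak of **Case A** if (A1) and (A2) hold, and of **Case B** if (B1), (A2) and (B3) hold. Case A places no further condition on $\mu$.

**Theorem 1** (Number of leaders). *In Case A and in Case B,*
$$\lim_{n\to\infty}\frac{K_n}{G(\theta_n)}=1\qquad\text{almost surely.}$$
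*In particular, $K_n\to\infty$ and $K_n=o(\sqrt{\log n})$ almost surely.*

**Note.** The sequence $G(\theta_n)$ depends only on $\mu$. It does not involve $\lambda$, $\gamma$ or the law of $\xi_1$, and it has the same form on both sides of the condensation transition.

The second theorem says which fitnesses take over. Call a line *visible* on an interval if it touches the lower envelope there.

**Theorem 2** (Succession of leaders). *Assume Case A, or Case B with $\limsup_{\theta\to\infty} v(\theta)<\infty$. Let $n'=n'(n)\ge n$ be such that $G(\theta_{n'})-G(\theta_n)$ is bounded. Consider the two point measures formed by*

- *the values $X_i$ of the families that lead at some time in $[\tau_n,\tau_{n'}]$;*
- *the slopes of the Poisson lines of Section 1.1 that are visible on $[\theta_n,\theta_{n'}]$.*

*The total variation distance between their laws tends to zero as $n\to\infty$.*

**Note.** During one takeover two families may exchange the lead many times. We count distinct leaders, not these exchanges. We do not treat unbounded fitnesses, nor tails that violate (B3) in models that violate (A1).

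### 1.3 Examples of fitness distributions

The two classes studied in [4] and [10] are as follows.

**(W)** The function $\varepsilon\mapsto\mu(1-\varepsilon,1)$ is regularly varying at zero with index $\alpha>0$.

**(G)** The function $m(x)=-\log\mu(x,1)$ is twice differentiable on $[0,1)$ with $m',m''>0$. As $x\uparrow1$ we have $m/m'\to0$ and $mm''/(m')^2\to\varkappa\in(0,\infty)$.

In class (G) let $g=m^{-1}$, and for large $\theta$ let $s(\theta)$ solve $\theta g'(s)=1$.

**Corollary 3** (Rate of takeovers). *Both classes satisfy (B3). Under (B1) and (A2), almost surely,*
$$K_n\sim\frac{\Gamma(\alpha+\frac12)}{\sqrt\pi\,\Gamma(\alpha)}\,\log\log n\quad\text{in class (W)},\qquad K_n\sim2\sqrt{\frac{\varkappa\,s(\log n)}{\pi}}\quad\text{in class (G)}.$$

For example, $m(x)=e^{1/(1-x)}-e$ gives $K_n\sim\frac2{\sqrt\pi}\frac{\sqrt{\log n}}{\log\log n}$. The exponent $\frac12$ in Theorem 1 therefore cannot be lowered.

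**Corollary 4** (Ageing). *Assume (B1), (A2) and (W), and let $r>1$. The probability that one family leads throughout $[\tau_n,\tau_{\lfloor n^r\rfloor}]$ converges to*
$$\mathbb E\Big[\,\mathbb E\big[e^{(r-1)(V-V')_+}\,\big|\,V\big]^{-1}\Big],$$
*where $V,V'$ are independent Gamma variables with shape $\alpha$ and scale one. For $\alpha=1$ the limit is $\frac{\log r}{r-1}$.*

## 2 Examples and applications

### 2.1 Branching processes with selection and mutation

We use the reinforced branching processes of [4]. Fix $\beta,\gamma\in(0,1]$ with $\beta+\gamma\ge1$, and start with one individual whose fitness has law $\mu$. Individuals are immortal, and an individual of fitness $f$ triggers events at rate $f$. At an event its family gains a member with probability $\gamma$. With probability $\beta$ a new family is founded, consisting of one individual with an independent fitness of law $\mu$. Both happen with probability $\beta+\gamma-1$. The choice $\gamma=1-\beta$ describes selection with mutation probability $\beta$.

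Let $M(t)$ be the number of families, $N(t)$ the number of individuals, and $S(t)=\sum_nF_nZ_n(t)$. Put
$$\chi=\frac\beta{\beta+\gamma}\int\frac{\mu(dx)}{1-x}.$$
The cases $\chi>1$, $\chi=1$ and $\chi<1$ are the Malthusian, critical and condensation phases. If $\chi>1$, let $\lambda>\gamma$ solve $\frac\beta{\beta+\gamma}\int\frac{\lambda}{\lambda-\gamma x}\mu(dx)=1$. Otherwise let $\lambda=\gamma$.

By [4, Theorem 2.1 and Remark 1], in all three phases, almost surely,
$$\frac{S(t)}{N(t)}\to\frac{\lambda}{\beta+\gamma},\qquad\frac{M(t)}{N(t)}\to\frac\beta{\beta+\gamma}.\tag{2}$$
If $\chi>1$, then $e^{-\lambda t}M(t)$ converges almost surely to a positive finite limit by Nerman's theorem [12]; see [4, Section 3.2]. This gives (A1).

**Proposition 5.** *For every $\mu$ and in every phase, the reinforced branching process satisfies (A2) and (B1).*

*Proof. Step 1: growth of families.* We have $Z_n(t)=Y_n(\gamma F_n(t-\tau_n))$ for $t\ge\tau_n$, where the $Y_n$ are i.i.d. rate-one Yule processes independent of $(F_n)$. The limit $\xi_n=\lim_te^{-t}Y_n(t)$ is standard exponential.

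Apply the branching property at the time $t_k$ when $Y_n$ reaches $k$. It shows that $t_k-\log(k/\xi_n)$ is the logarithm of an average of $k$ independent standard exponentials. Its modulus exceeds a fixed $\delta>0$ with probability exponentially small in $k$. A union bound and the Borel–Cantelli lemma give (A2).

*Step 2: first-order growth.* The counting process $M$ has compensator $A(t)=\beta\int_0^tS$, so it is a time-changed Poisson process and $M/A\to1$. By (2), almost surely,
$$(\log A)'\to\lambda,\qquad\log M=\log A+o(1),\qquad\log S=\log A+\log(\lambda/\beta)+o(1).\tag{3}$$

*Step 3: convexity of the mean.* Let $\phi_f(u)$ be the mean of $S(u)$ when the process starts from one individual of fitness $f$, and let $\phi=\int\phi_f\,\mu(df)$. Decomposing according to the families founded by the first family gives
$$\phi_f(u)=fe^{\gamma fu}+\beta f\int_0^ue^{\gamma f(u-r)}\phi(r)\,dr.\tag{4}$$
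Integrating against $\mu$ gives a renewal equation for $\phi$, which has a unique locally bounded solution.

On $L^2(\mu)$ let $q(f)=\sqrt f$, and define the bounded self-adjoint operator
$$(\mathcal Ap)(f)=\gamma fp(f)+\beta\langle q,p\rangle q(f).$$
By Duhamel's formula, $\langle q,e^{u\mathcal A}q\rangle$ solves the same renewal equation, so it equals $\phi(u)$. By the spectral theorem, $\phi$ is a mixture of exponentials and hence log-convex. From (4),
$$\frac{\phi_f(u)}u=\frac{fe^{\gamma fu}}u+\beta f\int_0^1e^{\gamma fu(1-z)}\phi(uz)\,dz.$$
Sums and mixtures of log-convex functions are log-convex, so the left side is log-convex on $(0,\infty)$.

Let $(\mathcal F_t)$ be the natural filtration, and put
$$\bar S_m(u)=\mathbb E[S(m+u)\mid\mathcal F_m]=\sum_nZ_n(m)\phi_{F_n}(u).$$
It follows that $\log\bar S_m(u)-\log u$ is convex in $u$.

*Step 4: concentration.* Given $\mathcal F_m$, the variable $S(m+u)$ is a sum of $N(m)$ independent contributions. Each is dominated by a branching process in which every individual adds two individuals at rate one, so it has second moment at most $3e^{4u}$.

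We have $\bar S_m(u)\ge S(m)$, and $N(m)$ and $S(m)$ are both $e^{\lambda m+o(m)}$ almost surely. Hence, for $u\le\lambda m/20$, the conditional variance of $S(m+u)/\bar S_m(u)$ is at most $e^{-4\lambda m/5+o(m)}$.

Put $\delta_m=e^{-\lambda m/10}$. Apply Chebyshev's inequality with threshold $\delta_m$ on a grid of mesh $\delta_m$. The conditional probability of a deviation at some grid point is at most $e^{-\lambda m/2+o(m)}$. Between grid points we use that $S$ is non-decreasing and $0\le\bar S_m'\le2\bar S_m$. By Borel–Cantelli, almost surely for all large integers $m$,
$$\sup_{0\le u\le\lambda m/20}\big|\log S(m+u)-\log\bar S_m(u)\big|\le C\delta_m.\tag{5}$$

*Step 5: smoothing.* Let $w$ be a smooth, even probability density supported in $[-1,1]$, and put $\Lambda=w*\log S+\log(\beta/\lambda)$. By (3), we have $\Lambda'\to\lambda$ and $\Lambda=\log M+o(1)$.

For large $t$ choose an integer $m$ with $\lambda m/40\le t-m\le\lambda m/30$. Step 3 and (5) give
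$$\Lambda''(t)\ge-(t-m-1)^{-2}-C\delta_m\ge-C/t^2.$$
Let $h=\lambda\Lambda^{-1}$ for large arguments. Since $M(\tau_n)=n$, we get $\lambda\tau_n=h(\log n)+o(1)$. Moreover $h'\to1$, and $h''=-\lambda\Lambda''/(\Lambda')^3\le C/s^2$. This is (B1). ∎

Theorem 1 thus applies for every $\mu$ when $\chi>1$, and for every $\mu$ satisfying (B3) when $\chi\le1$. In particular, the asymptotic number of leaders does not depend on the mutation probability.

### 2.2 The preferential attachment tree of Bianconi and Barabási

Take $\beta=\gamma=1$. Families are vertices and family sizes are degrees, the root being given initial degree one. At time $\tau_n$ we see the Bianconi–Barabási tree with $n$ vertices [4]. So $K_n$ is the number of vertices that have held the lead in the first $n$ steps, and
$$K_n\sim G(\theta_n)\quad\text{almost surely, if }\int\frac{\mu(dx)}{1-x}>2\text{ or (B3) holds.}$$

- For uniform fitnesses, $K_n\sim\frac12\log\log n$. The leader at step $n$ keeps the lead until step $n^r$ with limiting probability $\frac{\log r}{r-1}$.
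- The density $3(1-x)^2$ lies in the condensation phase and gives $K_n\sim\frac{15}{16}\log\log n$.
- The tails $\mu(x,1)=\exp(1-(1-x)^{-\varrho})$ are Malthusian for $\varrho<1$, critical for $\varrho=1$, and condensed for $\varrho>1$. For all $\varrho>0$,
$$K_n\sim2\sqrt{\frac{1+\varrho}{\pi\varrho}}\,\Big(\frac{\log n}\varrho\Big)^{\frac{\varrho}{2(1+\varrho)}}.$$

The first two examples confirm the doubly logarithmic scale predicted in [6].

## 3 Local estimates for the Poisson lines

In this section $c,C$ denote positive deterministic constants. They may change from line to line, and depend only on $\mu$, $\lambda/\gamma$ and the law of $\xi_1$.

### 3.1 Preliminaries on the fitness distribution

Write $\bar x(\theta)=\mathbb E_\theta X$. For $\theta>0$,
$$\bar x=-(\log L)',\qquad\bar x'=-\operatorname{Var}_\theta X,\qquad\tfrac d{d\theta}\nu_\theta(A)=-\operatorname{Cov}_\theta(\mathbf 1_A(X),X).$$
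Since $\nu$ has essential infimum one, $-\log L(\theta)\sim\theta$ and $\bar x(\theta)\downarrow1$. In particular, $\theta_n\sim\log n$.

**Lemma 6.** *The function $G$ is finite and strictly increasing. Let $0<u<u'$ and $\Delta=G(u')-G(u)$.*

*(a) The total variation distance between $\nu_u$ and $\nu_{u'}$ is at most $\Delta$.*

*(b) There is a partition $(1,\infty)=S\cup S'$ such that $\nu_\theta(S)\le e^{-\Delta/2}$ for $\theta\le u$, and $\nu_\theta(S')\le e^{-\Delta/2}$ for $\theta\ge u'$.*

*(c) As $\theta\to\infty$, we have $G'(\theta)\to0$, $G(\theta)\to\infty$ and $G(\theta)=o(\sqrt\theta)$.*

*Proof.* We have $0<G'\le\bar x-1$, so $G(\theta)\le-\log L(\theta)<\infty$ and $G'\to0$.

Part (a) follows from
$$|\operatorname{Cov}_\theta(\mathbf 1_A(X),X)|\le\tfrac12\mathbb E_\theta|X-\bar x|\le G'(\theta).$$

For (b), fix $x$ and put $p(\theta)=\nu_\theta(1,x]$ and $q(\theta)=\nu_\theta[x,\infty)$. If these are positive, then
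$$(\log p)'=\bar x-\mathbb E_\theta[X\mid X\le x]\ge\mathbb E_\theta(X-x)_+,$$
$$-(\log q)'=\mathbb E_\theta[X\mid X\ge x]-\bar x\ge\mathbb E_\theta(x-X)_+.$$
The right sides add up to $\mathbb E_\theta|X-x|$, which is at least $G'(\theta)$ by the triangle inequality. Integrating over $[u,u']$ gives
$$\nu_u(1,x]\;\nu_{u'}[x,\infty)\le e^{-\Delta}\qquad\text{for every }x.$$
Take $S=\{x:\nu_u(1,x]\le e^{-\Delta/2}\}$, which is an initial interval, and let $S'$ be its complement. Then $\nu_u(S)$ and $\nu_{u'}(S')$ are at most $e^{-\Delta/2}$. Since $\nu_\theta(S)$ is non-decreasing in $\theta$, part (b) follows.

For (c), note that $\nu_\theta$ converges weakly to $\delta_1$, whereas $\nu_u$ has no atom at one. By (a), $G(\infty)-G(u)\ge1$ for every $u$, so $G(\infty)=\infty$. Finally, $G'\le(\operatorname{Var}_\theta X)^{1/2}$, and Cauchy–Schwarz gives
$$(G(\theta)-G(u))^2\le\theta\,(\bar x(u)-1).$$
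Letting first $\theta$ and then $u$ tend to infinity shows that $G(\theta)=o(\sqrt\theta)$. ∎

A *block* is an interval $B=[u,u']$ with $G(u')-G(u)\le\frac12$ and with $u$ larger than a fixed constant. The *standard blocks* are $B_b=[u_b,u_{b+1}]$, where $G(u_b)=b/2$ and $b\ge b_0$.

For Case B we also need
$$\rho_\theta(r)=\min\{|r|,\,r^2/v(\theta)\},\qquad\sigma(\theta)=-\log L(\theta)-\theta\bar x(\theta).$$
We have $\rho_\theta(r+r')\le4\rho_\theta(r)+4\rho_\theta(r')$. The function $\sigma(\theta)$ is the relative entropy of $\nu_\theta$ with respect to $\nu$, so $\sigma\ge0$, and $\sigma'(\theta)=v(\theta)/\theta$.

**Lemma 7.** *Assume (B3). For all large $\theta$ and all blocks $[u,u']$:*

*(a) $c\sqrt{v(\theta)}/\theta\le G'(\theta)\le\sqrt{v(\theta)}/\theta$. Moreover $\sigma(\theta)\ge cv(\theta)$, and $\sigma(\theta)\to\infty$.*

*(b) $u'\le Cu$, $\;u'-u\le Cu/\sqrt{v(u)}$, and $\bar x(u)-\bar x(u')\le C\sqrt{v(u)}/u$.*

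*(c) The variable $\exp\{c\rho_u(u(X-\bar x(u)))\}$ has mean at most $C$ under both $\nu_u$ and $\nu_{u'}$.*

*Proof.* Write $v=v(\theta)$ and $W=\theta(X-\bar x(\theta))/\sqrt v$. Taylor's formula for $\log L$ and (B3) give
$$\mathbb E_\theta e^{tW}\le e^{Ct^2}\qquad\text{for }|t|\le\sqrt v/2.$$
By Chernoff's bound, $\rho_\theta(\sqrt vW)=\min\{\sqrt v|W|,W^2\}$ has a uniformly exponential tail under $\nu_\theta$.

Since $v\ge c$, this gives $\mathbb E_\theta W^4\le C$. As $\mathbb E_\theta W^2=1$, Hölder's inequality gives $\mathbb E_\theta|W|\ge c$, and the bounds on $G'$ follow. The claims on $\sigma$ follow by integrating $\sigma'$. This proves (a).

By (a), $G(2\theta)-G(\theta)\ge c$, so $u'\le Cu$. Hence $v$ varies by a bounded factor on the block. The rest of (b) follows by integrating $G'$ and $\bar x'$.

Part (c) follows from the exponential tail at $\theta=u$ and $\theta=u'$, because by (b)
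$$\rho_u\big(u(X-\bar x(u))\big)\le C+C\rho_{u'}\big(u'(X-\bar x(u'))\big).\qquad∎$$

### 3.2 Estimates for a single block

Enlarge the probability space by an independent unit-rate Poisson process $(\Gamma_n)$ on $(0,\infty)$. Put
$$a=\lambda/\gamma,\qquad s_n=\log\Gamma_n,\qquad\zeta_n=\log\xi_n,\qquad c_0=\log\mathbb E\xi_1^a,$$
and associate with the $n$th family the line
$$\ell_n(\theta)=s_n-a\zeta_n+c_0+\theta X_n.$$
Note that $s_n-\log n\to0$ almost surely.

By the marking and mapping theorems, the points $(\ell_n(0),X_n,\zeta_n)$ form a Poisson process of intensity $e^rdr\otimes\nu\otimes\hat P$, where $\hat P(d\zeta)=e^{a\zeta-c_0}\,\mathbb P(\zeta_1\in d\zeta)$. In particular, the lines have the law described in Section 1.1. Under $\hat P$ the variable $e^{a|\zeta|}$ is integrable. We write $J(\theta)$ for any index minimising $\ell_n(\theta)$.

Fix a block $B=[u,u']$. Let $\bar\ell_n$ be $\ell_n$ plus the affine function that agrees with $\log L$ at $u$ and $u'$. Put
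$$p_n=\min_B\bar\ell_n,\qquad Q=\min_n\max_B\bar\ell_n.$$
The points $(p_n,X_n,\zeta_n)$ form a Poisson process of intensity $e^rdr\otimes(\nu_u\vee\nu_{u'})\otimes\hat P$. Likewise the values $\max_B\bar\ell_n$ have intensity $e^r dr$ times the mass of $\nu_u\wedge\nu_{u'}$. This mass is at least $\frac12$ by Lemma 6(a), so
$$\mathbb P(Q>y)\le\exp(-e^y/2).\tag{6}$$

The errors in the comparison with the true process will be small multiples of the weights
$$V_n=1+|p_n|+|\zeta_n|+\psi(X_n).$$
Here $\psi=0$ in Case A, and $\psi(x)=\rho_u(u(x-\bar x(u)))$ in Case B. Given $\varepsilon>0$, call the line $n$

- *possible* in $B$ if $\ell_n(\theta)-\ell_{J(\theta)}(\theta)\le\varepsilon(V_n+V_{J(\theta)})$ for some $\theta\in B$ and some choice of $J(\theta)$;
- *certain* in $B$ if, for some $\theta\in B$, we have $\ell_j(\theta)-\ell_n(\theta)>\varepsilon(V_n+V_j)$ for all $j\ne n$.

Certain lines are visible, and visible lines are possible. Let $U_B(\varepsilon)$ be the number of lines that are possible but not certain. Let $N_B$ be the number of corners of the envelope over $B$. Almost surely $N_B+1$ lines are visible on $B$, and (1) gives $\mathbb EN_B=G(u')-G(u)$.

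**Lemma 8.** *There is $\varepsilon_0>0$ such that, uniformly over all blocks and all $\varepsilon\le\varepsilon_0$:*

*(a) $\mathbb E(N_B+1)^8+\mathbb EU_B(\varepsilon)^8\le C$.*

*(b) Let $S\subset(1,\infty)$. Deleting all lines with slope in $S$ changes $N_B$ or $U_B(\varepsilon)$ with probability at most $C(\nu_u(S)+\nu_{u'}(S))^{1/4}$.*

*(c) $\sup_B\mathbb EU_B(\varepsilon)\to0$ as $\varepsilon\downarrow0$.*

*Proof.* Write $V_n=|p_n|+V_n'$. By Lemma 7(c) we can choose $c_1\le\frac12$ such that $e^{10c_1V'}$ has uniformly bounded integral under $(\nu_u\vee\nu_{u'})\otimes\hat P$. Put $\varepsilon_0=c_1/400$. For $y\ge0$ let
$$\mathcal C(y)=\{n:p_n\le y+\varepsilon_0V_n\}.$$
Members of $\mathcal C(y)$ satisfy $p_n\le2y+2\varepsilon_0V_n'$. Integrating the intensity, and using Cauchy–Schwarz for the second bound, we get
$$\mathbb E\sum_{n\in\mathcal C(y)}e^{c_1V_n}\le Ce^{4y},\qquad\mathbb E\,\#\{n\in\mathcal C(y):X_n\in S\}\le Ce^{4y}\big(\nu_u(S)+\nu_{u'}(S)\big)^{1/2}.\tag{7}$$

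Let $V^*=\max\{V_n:p_n\le Q\}$. Using (6) and (7) with $y=\log z$ gives $\mathbb P(V^*>z)\le Ce^{-c_1z/2}$ for $z\ge1$. Hence $Y=Q_++\varepsilon_0V^*$ satisfies
$$\mathbb P(Y>y)\le Ce^{-100y}.\tag{8}$$

A line $n=J(\theta)$ with $\theta\in B$ has $p_n\le\bar\ell_n(\theta)\le Q$, so $V_n\le V^*$. Every $j\notin\mathcal C(Y)$ therefore satisfies
$$\ell_j(\theta)-\ell_{J(\theta)}(\theta)>\varepsilon_0(V_j+V_{J(\theta)})\qquad\text{for all }\theta\in B.\tag{9}$$
Thus all possible lines belong to $\mathcal C(Y)$. Deleting lines outside $\mathcal C(Y)$ changes neither $N_B$ nor $U_B(\varepsilon)$.

(a) The variable $|\mathcal C(y)|$ is Poisson with mean at most $Ce^{4y}$. By Cauchy–Schwarz and (8),
$$\mathbb E|\mathcal C(Y)|^8\le C\sum_{y\in\mathbb N}e^{32y}e^{-50y}\le C.$$

(b) Put $\delta=\nu_u(S)+\nu_{u'}(S)$; we may assume $0<\delta<1$. By (7) and (8), the probability that $\mathcal C(Y)$ contains a slope in $S$ is at most $Ce^{-100y}+Ce^{4y}\sqrt\delta$. Take $y=\frac1{16}\log(1/\delta)$.

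(c) Define the margin of line $n$ by
$$d_n=\max_{\theta\in B}\Big(\min_{j\ne n}\ell_j(\theta)-\ell_n(\theta)\Big).$$
Raising a line by $t$ lowers its margin by $t$ and multiplies its intensity by $e^t$. The Mecke formula therefore gives, for every real $t$,
$$\mathbb E\,\#\{n:d_n\ge t\}=e^{-t}\,\mathbb E(N_B+1).$$
Hence $\mathbb E\,\#\{n:|d_n|\le t\}\le3\sinh t$ for $t>0$.

Suppose that $Y\le y$, that $V_n\le z$ on $\mathcal C(y)$, and that no margin lies in $[-2\varepsilon z,2\varepsilon z]$. A possible line has $d_n\ge-2\varepsilon z$, and hence $d_n>2\varepsilon z$. Together with (9), this makes it certain. Consequently
$$\mathbb P(U_B(\varepsilon)>0)\le Ce^{-100y}+Ce^{4y-c_1z}+3\sinh(2\varepsilon z).$$
Choose $y$ large, then $z$ large, then $\varepsilon$ small, and apply (a). ∎

### 3.3 A strong law for the standard blocks

Write $N_b$ and $U_b(\varepsilon)$ for the variables attached to $B_b$.

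**Lemma 9.** *Let $R_b$ be one of $N_b$, $(N_b+1)^2$ or $U_b(\varepsilon)$, with $\varepsilon\le\varepsilon_0$. Then, almost surely,*
$$\frac1m\sum_{b\le m}(R_b-\mathbb ER_b)\longrightarrow0.$$

*Proof.* Let $b'=b+1+r$ with $r\ge1$. Apply Lemma 6(b) to $u_{b+1}<u_{b'}$, for which $\Delta=r/2$. By Lemma 8(b), outside an event of probability $Ce^{-cr}$, the variable $R_b$ equals a function of the lines with slope in $S'$, and $R_{b'}$ equals a function of the lines with slope in $S$. These two collections of lines are independent. Therefore
$$|\operatorname{Cov}(R_b\wedge r,R_{b'}\wedge r)|\le Cr^2e^{-cr}.$$
By Lemma 8(a), $\mathbb ER_b^4\le C$, so $\|R_b-R_b\wedge r\|_2\le C/r$. It follows that $|\operatorname{Cov}(R_b,R_{b'})|\le C/r$, and
$$\operatorname{Var}\sum_{b\le m}R_b\le Cm\log m.$$
Chebyshev's inequality and Borel–Cantelli give the claim along the squares. It extends to all $m$ because the $R_b$ are non-negative with bounded means. ∎

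## 4 Comparison and completion of the proofs

The estimates in this section are pathwise, on an event of probability one. The terms $o(\cdot)$ and $O(\cdot)$ may depend on the outcome, while $c$ and $C$ remain deterministic. In Case A we put $h(s)=s+\lambda T$.

### 4.1 Contribution of early and unfit families

**Lemma 10.** *As $k\to\infty$ and $\theta\to\infty$:*

- *$\gamma H(k)\sim\log k$;*
- *$X_{I(k)}\to1$ and $X_{J(\theta)}\to1$, and hence $I(k)\to\infty$ and $J(\theta)\to\infty$;*
- *$\log I(k)=O(\log k)$ and $\log J(\theta)=O(\theta)$.*

*Proof.* Since $\xi_1$ has all moments, $\max_{n\le m}(\zeta_n)_+=o(\log m)$. For fixed $j$, (A2) gives $\gamma H_j(k)\sim X_j\log k$. As $\inf_jX_j=1$, it follows that $\gamma H(k)\le(1+o(1))\log k$.

Since $\tau_{I(k)}\le H(k)$ and $\lambda\tau_n\sim\log n$, we have $I(k)\le k^{2a}$ for large $k$. Uniformly in $n\le k^{2a}$, (A2) gives $\gamma H_n(k)\ge(1-o(1))X_n\log k$. This proves the claims on $H(k)$ and $I(k)$; note that every $X_n$ exceeds one.

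Similarly $\min_n\ell_n(\theta)\le(1+o(1))\theta$, while $\ell_n(0)\ge(1-o(1))\log n$. This gives the claims on $J(\theta)$. ∎

Let $\theta=a\log k$. Suppose that $i$ equals $I(k)$, or equals $J(u)$ for some $u\in[\theta/2,2\theta]$. Lemma 10 allows us to apply (A2) to $i$. Uniformly over such $i$,
$$\lambda H_i(k)=h(s_i)+\theta X_i-a\zeta_i+o(1+|\zeta_i|).\tag{10}$$
Let $i,j$ be two such indices, let $\kappa=1+o(1)$, and let $u=\theta/\kappa+o(1)$. Subtracting the two expansions gives
$$\lambda\big(H_j(k)-H_i(k)\big)=\kappa\big(\ell_j(u)-\ell_i(u)\big)+\big[h(s_j)-h(s_i)-\kappa(s_j-s_i)\big]+o(1+|\zeta_i|+|\zeta_j|).\tag{11}$$
Thus a change of speed $\kappa$ only moves the level at which the lines are compared. In Case A we take $\kappa=1$, and the square bracket vanishes.

### 4.2 Comparison of families and lines

Consider Case B. For a block $B=[u,u']$ write $\sigma_B=\sigma(u)$, $v_B=v(u)$ and $\rho_B=\rho_u$. From the definitions,
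$$s_n-\sigma_B=\bar\ell_n(u)-u(X_n-\bar x(u))+a\zeta_n-c_0.$$
By Lemma 7(b),
$$0\le\bar\ell_n(u)-p_n\le\Big|\int_u^{u'}(X_n-\bar x(\theta))\,d\theta\Big|\le Cu|X_n-\bar x(u)|+C.$$
It follows that
$$\rho_B(s_n-\sigma_B)\le CV_n\qquad\text{for all }n.\tag{12}$$

By (B1), the positive part of $h''$ is integrable at infinity. Since $h'$ converges, $|h''|$ is integrable as well. Given $\eta\in(0,1)$, choose a random $s_0$ with $\int_{s_0}^\infty|h''|\le\eta^2$. Call $B$ *straight* if $\sigma_B\ge s_0$ and
$$\big|h(s)-h(\sigma_B)-h'(\sigma_B)(s-\sigma_B)\big|\le\eta\big(1+\rho_B(s-\sigma_B)\big)\qquad\text{for all }s\ge s_0.\tag{13}$$
In Case A we call every block straight.

**Proposition 11.** *Let $\varepsilon\le\varepsilon_0$, and let $\eta\le c\varepsilon$ with $c$ sufficiently small. Almost surely:*

*(a) For all large $k$ there is a level $u\sim a\log k$ such that $I(k)$ is possible in every block containing $u$.*

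*(b) Suppose that the line $i$ is certain in a straight block far enough to the right, and that the level $u$ witnesses this. Then $i=I(k)$ for some $k$ with $a\log k\sim u$.*

*In Case A both statements hold with $a\log k=u+o(1)$.*

*Proof.* (a) Put $i=I(k)$, $\kappa=h'(s_i)$, $u=a\log k/\kappa$ and $j=J(u)$. Let $B$ be a block containing $u$. The left side of (11) is non-negative. It therefore suffices to bound the square bracket from above by $o(V_i+V_j)$, and we may assume Case B.

Put $r=\max\{|s_i-\sigma_B|,|s_j-\sigma_B|\}$. Since $h'\to1$ and $s_i,s_j\to\infty$, the bracket is $o(r)$.

- If $r\ge\sigma_B/2$, then $r\ge cv_B$ by Lemma 7(a), so $r\le C\rho_B(r)$.
- If $r<\sigma_B/2$, then Taylor's formula and the upper bound on $h''$ also bound the bracket from above by $O(r^2/\sigma_B^2)$. By Lemma 7(a) this is $o(r^2/v_B)$.

In both cases the bracket is at most $o(\rho_B(r))$, and (12) completes the proof of (a).

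(b) Here $i=J(u)$. Put $\kappa=h'(\sigma_B)$ in Case B and $\kappa=1$ in Case A. Let $k=\lceil e^{\kappa u/a}\rceil$ and $j=I(k)$. By (12) and (13), the square bracket in (11) has modulus at most $C\eta(V_i+V_j)$. If $j\ne i$, certainty gives
$$\lambda\big(H_j(k)-H_i(k)\big)\ge\big(\kappa\varepsilon-C\eta-o(1)\big)(V_i+V_j)>0.$$
This contradicts $j=I(k)$. ∎

**Lemma 12.** *In Case B, at most $C\eta G(\theta)+O(1)$ standard blocks with left endpoint below $\theta$ fail to be straight.*

*Proof.* Let $\mathcal V$ be the measure $|h''(s)|\mathbf 1_{s\ge s_0}ds$, which has mass at most $\eta^2$. Suppose that $\sigma_B\ge s_0$ and
$$\mathcal V[\sigma_B-r,\sigma_B+r]\le\eta r/v_B\qquad\text{for all }r\ge\sqrt{v_B}.\tag{14}$$
Take $r=\max\{|s-\sigma_B|,\sqrt{v_B}\}$. The left side of (13) is then at most $\min\{\eta^2|s-\sigma_B|,\ \eta r^2/v_B\}$, so $B$ is straight.

Now consider the standard blocks with left endpoint in $[\theta,2\theta]$, for large $\theta$, and write $v=v(\theta)$. Their values $v_B$ are comparable to $v$. Since $\sigma'\ge c\sqrt v\,G'$ on these blocks, their points $\sigma_B$ are at least $c\sqrt v$ apart.

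For each block violating (14), choose a violating interval. Its length is at least $c\sqrt v$, and at most $Cv/\eta$ times its $\mathcal V$-mass. By the Vitali covering lemma, the union of these intervals has length at most $C\eta v$. The number of violating blocks is therefore at most
$$C\eta\sqrt v\le C\eta\,\big(G(2\theta)-G(\theta)\big).$$
Summing over dyadic ranges proves the lemma. ∎

It remains to translate family sizes into numbers of births. Put $\Theta_n=a\log D(\tau_n)$.

**Lemma 13.** *In both cases, $G(\Theta_n)\sim G(\theta_n)$ almost surely. Under the hypotheses of Theorem 2, $G(\Theta_n)-G(\theta_n)\to0$ in probability.*

*Proof.* By Lemma 10, $\Theta_n\sim\log n\sim\theta_n$. In Case B, Lemma 7(a) gives, for small $\delta$ and large $\theta$,
$$G((1+\delta)\theta)-G((1-\delta)\theta)\le C\delta\sqrt{v(\theta)}\le C\delta\,G(\theta).\tag{15}$$
This proves both claims in Case B.

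In Case A put $\tilde\ell_n(u)=\ell_n(u)+\log L(u)$. For fixed $u$, the pairs $(\tilde\ell_n(u),\zeta_n)$ form a Poisson process of intensity $e^rdr\otimes\hat P$. Hence
$$R(u)=|\tilde\ell_{J(u)}(u)|+|\zeta_{J(u)}|+\Big|\min_n\big(\tilde\ell_n(u)-a|\zeta_n|\big)\Big|$$
is integrable, with a law that does not depend on $u$.

Apply (10) with $k=\lceil e^{u/a}\rceil$. Taking $i=J(u)$ gives an upper bound on $H(k)$, and taking $i=I(k)$ gives a lower bound. Together they yield
$$|\lambda H(k)+\log L(u)|\le R(u)+O(1).$$
Also $\lambda\tau_n=-\log L(\theta_n)+O(1)$, and $-\log L$ has slope at least one. There is thus a finite random variable $C'$ such that, for all large $u$ and $n$,
$$u-\theta_n>R(u)+C'\ \Longrightarrow\ \Theta_n<u,\qquad\theta_n-u>R(u)+C'\ \Longrightarrow\ \Theta_n\ge u.$$

Taking $u=\theta_n\pm A$ with $A$ large shows that $\Theta_n-\theta_n$ is tight. Since $G'\to0$, the second claim follows.

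For the first claim, Borel–Cantelli gives $R(u_b)=o(b)$ almost surely, and $u_{b+1}-u_b\ge1$ for large $b$. Take $u=u_b$ with $b=\lfloor2(1\pm\delta)G(\theta_n)\rfloor$, and then let $\delta\downarrow0$. ∎

### 4.3 Proof of Theorem 1

Let $K(\theta)=\#\{I(k):a\log k\le\theta\}$, so that $K_n=K(\Theta_n)$. By Lemma 13 it suffices to prove that $K(\theta)\sim G(\theta)$ almost surely.

Fix small $\varepsilon,\delta>0$ and $\eta\le c\varepsilon$. Put $\theta^\pm=\theta\pm1$ in Case A, and $\theta^\pm=(1\pm\delta)\theta$ in Case B. Let $m^\pm=\lfloor2G(\theta^\pm)\rfloor\pm1$. By Lemma 6(c) and (15),
$$\limsup_{\theta\to\infty}\Big|\frac{m^\pm}{2G(\theta)}-1\Big|\le C\delta.$$

The number of lines visible on a union of consecutive standard blocks is one plus the sum of the corresponding $N_b$. A line that is possible in $B_b$ is either visible there or counted by $U_b(\varepsilon)$. Proposition 11(a) therefore gives
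$$K(\theta)\le\sum_{b\le m^+}\big(N_b+U_b(\varepsilon)\big)+O(1).$$
A line that is visible in $B_b$ is either certain there or counted by $U_b(\varepsilon)$. Proposition 11(b) therefore gives
$$K(\theta)\ge\sum_{b\le m^-}\big(N_b-U_b(\varepsilon)\big)-\sum_{\substack{b\le m^-\\B_b\text{ not straight}}}(N_b+1)-O(1).$$

By Cauchy–Schwarz, Lemma 12, and Lemma 9 for $(N_b+1)^2$, the last sum is at most $C\sqrt\eta\,G(\theta)$ for large $\theta$. Since $\mathbb EN_b=\frac12$, Lemma 9 now yields
$$\limsup_{\theta\to\infty}\Big|\frac{K(\theta)}{G(\theta)}-1\Big|\le C\Big(\delta+\sqrt\eta+\sup_B\mathbb EU_B(\varepsilon)\Big)\qquad\text{almost surely.}$$
By Lemma 8(c), the right side tends to zero as $\delta,\eta,\varepsilon\downarrow0$. This proves $K_n\sim G(\theta_n)$. The remaining assertions follow from Lemma 6(c) and $\theta_n\sim\log n$. ∎

### 4.4 Proof of Theorem 2

We show that, with probability tending to one, the set
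$$\mathcal L=\{I(k):D(\tau_n)\le k\le D(\tau_{n'})\}$$
equals the set $\mathcal L^*$ of indices of the lines visible on $[\theta_n,\theta_{n'}]$. This implies the theorem.

In Proposition 11 we now have $G(a\log k)-G(u)\to0$. In Case A this follows from $G'\to0$. In Case B it follows from $G'(\theta)\le C/\theta$.

Moreover, for small $\eta$, all blocks far enough to the right are straight. Indeed, in Case B the left side of (13) is at most $\eta^2|s-\sigma_B|$, and $|r|\le C(1+\rho_B(r))$ when $v$ is bounded.

Fix $\delta>0$. Let $E$ and $E'$ be the intervals of levels $\theta$ for which $G(\theta)$ is within $\delta$ of $G(\theta_n)$ and of $G(\theta_{n'})$, respectively. Divide the smallest interval containing $E\cup E'$ into boundedly many blocks, using the endpoints of $E$ and $E'$ among the division points.

By (1) and Lemma 8(c) we can choose $\varepsilon$ such that, with probability at least $1-5\delta$,

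- the envelope has no corner over $E\cup E'$;
- in each of these blocks, every possible line is certain.

Work on this event. By Lemma 13 and Proposition 11(a), apart from a further event of vanishing probability, every member of $\mathcal L$ is possible in one of the blocks. It is then visible there, and so belongs to $\mathcal L^*$.

If $\mathcal L^*$ is a singleton, equality follows because $\mathcal L$ is non-empty. Otherwise $E$ and $E'$ are disjoint, and every member of $\mathcal L^*$ is visible, hence certain, in a block between them. By Proposition 11(b) it equals $I(k)$ for some $k$ with
$$G(\theta_n)+\delta-o(1)\le G(a\log k)\le G(\theta_{n'})-\delta+o(1).$$
By Lemma 13 it therefore belongs to $\mathcal L$, again apart from an event of vanishing probability.

We conclude that $\limsup_n\mathbb P(\mathcal L\ne\mathcal L^*)\le5\delta$, and $\delta$ was arbitrary. ∎

## 5 Appendix: proofs of the corollaries

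We use standard facts on regular variation from [2].

*Proof of Corollary 3, class (W).* By Karamata's Tauberian theorem, $e^\theta L(\theta)$ is regularly varying with index $-\alpha$. Hence
$$\mathbb E_\theta e^{-t\theta(X-1)}\to(1+t)^{-\alpha}\qquad\text{for all }t>-1.$$
So under $\nu_\theta$ the variable $\theta(X-1)$ converges, together with all its moments, to a Gamma variable $V$ of shape $\alpha$. It follows that $v(\theta)\to\alpha$, which gives (B3), and that
$$\theta G'(\theta)\to\tfrac12\mathbb E|V-V'|=\frac{\Gamma(\alpha+\frac12)}{\sqrt\pi\,\Gamma(\alpha)}.$$
Integrate, and use $\theta_n\sim\log n$ and Theorem 1. ∎

*Proof of Corollary 3, class (G).* We may write $X=x(\mathcal E)$, where $x=1/g$ and $\mathcal E$ is standard exponential. The function $g$ is concave, so $x$ is convex. The hypotheses give $sg'(s)\to0$ and $sg''(s)/g'(s)\to-\varkappa$. Therefore $sx''(s)/x'(s)\to-\varkappa$, and $|x'|\sim g'$ is regularly varying with index $-\varkappa$.

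Let $s_\theta$ solve $\theta|x'(s_\theta)|=1$. Then $s_\theta\sim s(\theta)$ is regularly varying with index $1/\varkappa$. Under the tilted law, $\mathcal E$ has density proportional to $e^{-\Phi}$, where
$$\Phi(s)=s-s_\theta+\theta\big(x(s)-x(s_\theta)\big)$$
is convex and non-negative. Locally uniformly in $z$,
$$\Phi\big(s_\theta+z\sqrt{s_\theta/\varkappa}\big)\to z^2/2.$$
By convexity, the left side is at least $c|z|-C$ wherever it is defined, for all large $\theta$. Dominated convergence shows that $(\mathcal E-s_\theta)/\sqrt{s_\theta/\varkappa}$ converges to a standard normal variable with all moments, and that $\Phi(\mathcal E)$ has bounded moments.

Since $\theta(X-x(s_\theta))=\Phi(\mathcal E)-(\mathcal E-s_\theta)$, we obtain
$$v(\theta)\sim s_\theta/\varkappa,\qquad\theta G'(\theta)\sim\sqrt{s_\theta/(\pi\varkappa)}.$$
The first relation gives (B3). By Karamata's theorem, the second gives $G(\theta)\sim2\sqrt{\varkappa s_\theta/\pi}$. Now apply Theorem 1. ∎

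*Proof of Corollary 4.* Let $u=\theta_n$ and $u'=\theta_{\lfloor n^r\rfloor}$. Then $u'/u\to r$ and $G(u')-G(u)$ is bounded, so Theorem 2 applies.

A line of slope $x$ and height $y-\log L(u)$ at $u$ is the only visible line on $[u,u']$ exactly when no line lies below it at either endpoint. The number of lines that do so is Poisson with mean
$$e^y\int e^{(u'-u)(x-x')_+}\nu_u(dx').$$
The Mecke formula and integration over $y$ show that the probability of a single visible line is
$$\int\Big(\int e^{(u'-u)(x-x')_+}\nu_u(dx')\Big)^{-1}\nu_u(dx).$$
Under $\nu_u$ the variable $u(X-1)$ converges in law to $V$. After this rescaling the inner integral converges locally uniformly, and it is at least one. This gives the stated limit. For $\alpha=1$ it equals
$$\int_0^\infty\frac{r\,dx}{r-1+e^{rx}}=\frac{\log r}{r-1}.\qquad∎$$
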